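\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=30mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[2]{\lVert #1\rVert_{#2}}
\newcommand{\cut}[2]{\lVert #1\rVert_{\square,#2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Def}{\operatorname{def}}
\newcommand{\Disc}{\operatorname{disc}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Pstar}{\mathcal P^{*}}
\newcommand{\D}{\mathcal D}

\title{Sparse hereditary quasirandomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

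\begin{document}

\begin{abstract}
Simonovits and S\'os proved that a dense graph is quasirandom if
every vertex subset spans the expected number of copies of one
fixed graph. We prove such a theorem for sparse graphs, with linear
error and without assuming a pseudorandom host.
Let \(H\) have \(r\) vertices and \(m\ge1\) edges, and let
\(\delta\) be small in terms of \(H\). If every set \(S\) of at
least \(s\) vertices of a graph \(G\) spans
\((1\pm\delta)p^m|S|^r\) labelled copies of \(H\), then
\(e_G(A,B)=(1\pm C\delta)p|A||B|\) for all sets \(A,B\) of at least
\(Cp^{-22m^2}s\) vertices. The constant \(C\) depends on \(H\)
alone, and \(p\) may be a negative power of the order of \(G\).
The proof uses an entropy inequality to show that the copies of
\(H\) themselves define a pseudorandom majorant for \(G\).
Polynomially small test sets are necessary exactly when \(H\)
contains a cycle. For triangles, we show that the size of a
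neighbourhood is the threshold at which uniformly distributed
copies force uniformly distributed edges.
\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and simple. Throughout, \(H\) is a
fixed graph with \(r\) vertices and \(m\ge1\) edges, and \(G\) is a
graph on \(n\) vertices. For \(S\subseteq V(G)\), we write
\(N_H(G[S])\) for the number of labelled copies of \(H\) in \(S\),
that is, of injective homomorphisms from \(H\) to \(G[S]\).
Given \(p\in(0,1]\), \(\delta\ge0\) and \(s\ge1\), we say that
\(G\) satisfies \(\Pstar_{H,p}(\delta,s)\) if
\begin{equation}\label{eq:hereditary}
 \bigl|N_H(G[S])-p^m|S|^r\bigr|\le\delta p^m|S|^r
 \qquad\text{whenever }|S|\ge s.
\end{equation}
The error is relative, so the condition remains meaningful when
\(p\) tends to zero. Let \(e_G(A,B)\) be the number of adjacent
pairs in \(A\times B\), and put
\[
 \Disc_p(G)=\frac1{n^2}\max_{A,B\subseteq V(G)}
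 \bigl|e_G(A,B)-p|A||B|\bigr|.
\]
For sparse graphs, uniform edge distribution means
\(\Disc_p(G)=o(p)\). No constant below depends on \(p\), \(s\),
\(\delta\) or \(G\).

For fixed \(p\), Chung, Graham and Wilson~\cite{CGW} showed that
uniform edge distribution is equivalent to many other properties
of random graphs. Simonovits and S\'os~\cite{SS} added to this list
the condition that
\begin{equation}\label{eq:additive}
 \bigl|N_H(G[S])-p^m|S|^r\bigr|\le\delta n^r
 \qquad\text{for every }S\subseteq V(G),
\end{equation}
with \(\delta=o(1)\). Conlon, Fox and Sudakov~\cite{CFS} proved that
\eqref{eq:additive} bounds \(\Disc_p(G)\) by a power of \(\delta\),
with an exponent depending on \(H\) and \(p\). They obtained a
linear bound for cliques and conjectured one for every \(H\).
He~\cite{He} proved a linear bound under a stronger hypothesis of
Reiher and Schacht~\cite{RS}, which prescribes a separate set for
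each vertex of \(H\). Yue~\cite{Yue} recently proved the
conjecture, showing that \(\Disc_p(G)\le C(H,p)\delta\). As noted
in~\cite[Section~6]{Yue}, that proof gives no polynomial bound on
\(C(H,p)\) and does not address densities that vary with \(n\).

The dense theory does not carry over directly to \(p=o(1)\);
see Chung and Graham~\cite{CG}. Alon~\cite{Alon} constructed
triangle-free graphs with optimally distributed edges. Sah,
Sawhney, Tidor and Zhao~\cite{SSTZ} showed that the triangle count
can be wrong even when the counts of all triangle-free graphs are
right. Known substitutes therefore assume more about the edges of
\(G\), such as bounds on common neighbourhoods~\cite{KRS} or
containment in a pseudorandom host of comparable
density~\cite{CFZextremal,CFZ}. Our main theorem shows that
hereditary counts need no such assumption.

\begin{theorem}\label{thm:main}
Let \(H\) be a graph with \(m\ge1\) edges, and put \(J=22m^2\).
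There are constants \(\delta_0>0\) and \(C\), depending only on
\(H\), with the following property. Let \(p\in(0,1]\),
\(0\le\delta\le\delta_0\) and \(s\ge1\). If a graph \(G\) satisfies
\(\Pstar_{H,p}(\delta,s)\), then
\[
 \bigl|e_G(A,B)-p|A||B|\bigr|\le C\delta\,p|A||B|
\]
for all \(A,B\subseteq V(G)\) with \(|A|,|B|\ge Cp^{-J}s\).
\end{theorem}

The hypothesis does not even specify the edge density of \(G\).
The graph \(H\) is arbitrary, and the linear dependence on
\(\delta\) is optimal. Since the loss in the size of the sets is
polynomial in \(p\), the theorem has content for all
\(p\ge n^{-c}\), where \(c=c(H)>0\).

The conclusion is strong enough to count every fixed graph.
For a graph \(F\) on \([k]\), let \(N_F(G;S_1,\ldots,S_k)\) be the
number of labelled copies of \(F\) with vertex \(i\) in \(S_i\).

\begin{corollary}\label{cor:prescribed}
Let \(F\) have \(k\) vertices and \(\ell\) edges. There is
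\(C=C(H,F)\) such that, under the hypotheses of
Theorem~\ref{thm:main},
\[
 \Bigl|N_F(G;S_1,\ldots,S_k)-p^\ell\prod_{i=1}^k|S_i|\Bigr|
 \le C\delta\,p^\ell\prod_{i=1}^k|S_i|
\]
whenever every \(S_i\) has at least \(Cp^{-J-\ell}s\) vertices.
In particular,
\[
 \Pstar_{H,p}(\delta,s)\quad\Longrightarrow\quad
 \Pstar_{F,p}(C\delta,Cp^{-J-\ell}s).
\]
\end{corollary}

Thus, at every density, the conditions \eqref{eq:hereditary} for
different graphs \(H\) are equivalent up to a constant factor in
\(\delta\) and a power of \(p\) in \(s\). Taking \(s\) to be of
order \(p^Jn\) recovers the theorem of~\cite{Yue}, with a
polynomial constant.

\begin{corollary}\label{cor:dense}
There is \(C=C(H)\) such that every graph satisfying
\eqref{eq:additive} has \(\Disc_p(G)\le Cp^{-m-Jr}\delta\).
\end{corollary}

In a dense graph it is enough to test sets of linear size.
Our second theorem shows that this remains true at all densities
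only for forests. It also finds the exact order of the test sets
for triangles. Asymptotic notation here refers to a sequence of
graphs \(G\), with \(p\) and \(s\) allowed to vary along it.

\begin{theorem}\label{thm:scale}
Let \(H\) be a graph with \(m\ge1\) edges.
\begin{enumerate}
\item[(i)] Suppose that \(H\) is a forest and \(p^mn\to\infty\).
Then \(\Pstar_{H,p}(o(1),o(n))\) implies \(\Disc_p(G)=o(p)\).
\item[(ii)] Suppose that \(H\) contains a cycle. Then there are
\(c>0\) and a sequence with \(p\to0\) and \(p^mn\to\infty\) that
satisfies \(\Pstar_{H,p}(o(1),p^cn)\) but has \(e(G)=o(pn^2)\).
\item[(iii)] Suppose that \(H=K_r\) with \(r\ge3\), and that the
edge density \(\rho=2e(G)/n^2\) satisfies \(\rho\to0\) and
\(p^m\rho n\to\infty\). Then \(\Pstar_{H,p}(o(1),O(\rho n))\)
implies \(\Disc_\rho(G)=o(\rho)\). For \(r=3\), there is a sequence
in this range with \(\Disc_\rho(G)=\Omega(\rho)\) that satisfies
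\(\Pstar_{H,p}(o(1),s)\) whenever \(s/(\rho n)\to\infty\).
\end{enumerate}
\end{theorem}

Small sets also appear in the sparse counting lemma of Filmus,
Hatami, Hosseini and Kelman~\cite{FHHK}. That result passes from
edge distribution to subgraph counts, while ours goes in the
opposite direction. Li and Liu~\cite{LL} use entropy to derive
dense quasirandomness from a different hypothesis, on edge-rooted
densities.

The proof of Theorem~\ref{thm:main} quotes two results: the
qualitative Simonovits--S\'os theorem, and the sparse regularity
and counting lemmas of Conlon, Fox and Zhao~\cite{CFZ}.
From~\cite{Yue} we take the averaged rooted densities, the
inversion of their linear part, the degree-variance argument, and
the idea of substituting the resulting identity into a selected
edge. We reprove what we need of these. The new steps are the
construction of a majorant from the counts alone and a local
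estimate whose constant does not depend on \(p\).

\medskip
\noindent\textbf{Proof overview.}
Let \(W\) be the adjacency kernel divided by \(p\). At the outset
no counting lemma is available, since the copies of \(H\) might lie
on a negligible part of the edge set, or far outnumber what the
edge density predicts. An entropy inequality excludes the second
possibility: if the copies are spread over small sets, their
density is at most a constant times the product of the
corresponding edge densities. Applied to a family of mutually
sparse sets, this gives a constant lower bound on the density of
\(W\) between any two sets of polynomial size.

Let \(M(x,y)\) be the normalized number of copies of \(H\) through
\(x\) and \(y\). The hypothesis makes \(M\) pseudorandom, and the
lower bound shows that \(W\le CM\) apart from a negligible error.
Thus \(G\) supplies its own host. Transference to the dense
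theorem then shows that \(W-1\) is small on all sets of polynomial
size.

To obtain a linear error, we write \(W-1=Y+Z\), where \(Y\) is
\(O(\delta)\) on small sets and \(Z\) collects the nonlinear terms.
Substituting this identity into \(Z\) gives a contraction in
\(L^1\), up to an error that is a power of \(p\). A second local
estimate removes that error.

Section~\ref{sec:tools} introduces the norms and basic tools.
Section~\ref{sec:majorant} constructs the majorant, and
Section~\ref{sec:local} proves the local estimates.
Section~\ref{sec:reduction} deduces Theorem~\ref{thm:main} and its
corollaries. Section~\ref{sec:sharp} treats sharpness and proves
Theorem~\ref{thm:scale}.

\section{Weighted counts and norms for small sets}\label{sec:tools}

Let \((\Omega,\mu)\) be a finite probability space without points
of measure zero. A \emph{kernel} is a function
\(X\colon\Omega^2\to\mathbb R\), and
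\(T_Xg(x)=\int X(x,y)g(y)\,d\mu(y)\).
For \(K\ge1\), define
\[
 \D_K=\Bigl\{f\colon\Omega\to[0,K]:\int f\,d\mu=1\Bigr\},
 \qquad
 \norm{f}{(K)}=\max\Bigl\{\norm f1,\frac{\norm f\infty}{K}\Bigr\},
\]
and
\[
 \cut XK=\max\bigl\{|\ip f{T_Xg}|:
 \norm f{(K)}\le1,\ \norm g{(K)}\le1\bigr\}.
\]
This norm controls the average of \(X\) between sets of measure at
least \(1/K\). It increases with \(K\) and is monotone on
nonnegative kernels. For \(K=1\) it is within a factor of four of
the usual cut norm, and it is at most \(\norm X1\).

For a graph \(F\), a symmetric kernel \(X\) and vertex weights
\(\mathbf f=(f_v)\), put
\[
 t(F,X;\mathbf f)=\int\prod_{uv\in E(F)}X(x_u,x_v)
 \prod_{v\in V(F)}f_v(x_v)\,d\mu^{V(F)}.
\]
We write \(t(F,X;f)\) if all weights equal \(f\), and \(t(F,X)\) if
they all equal one. In the latter case, fixing \(x_v\), or \(x_u\)
and \(x_v\), gives the rooted densities \(t_v(F,X)\) and
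\(t_{u,v}(F,X)\).

The letter \(W\) always denotes a nonnegative symmetric kernel.
Its \emph{defect at scale \(K\)} is
\[
 \Def_K(W)=\max_{f\in\D_K}|t(H,W;f)-1|.
\]
Isolated vertices of \(H\) do not affect the defect. In all
statements about kernels we therefore assume that \(H\) has none,
so that \(r\le2m\), and we take \(V(H)=[r]\). The letters \(C\) and
\(c\) denote positive constants that depend only on \(H\) and may
change from line to line.

\subsection{Polarization and localization}

Consider the symmetric multilinear form
\[
 B_W(f_1,\ldots,f_r)=\frac1{r!}\sum_{\sigma\in\mathfrak S_r}
 t(H,W;f_{\sigma(1)},\ldots,f_{\sigma(r)})
 -\prod_{i=1}^r\int f_i\,d\mu.
\]

\begin{lemma}[Polarization]\label{lem:polarization}
If \(K\ge2\), then for all real functions \(f_1,\ldots,f_r\),
\[
 |B_W(f_1,\ldots,f_r)|\le C\Def_K(W)\prod_{i=1}^r\norm{f_i}{(K)}.
\]
\end{lemma}

\begin{proof}
Suppose first that all \(f_i\in\D_K\). For nonempty
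\(I\subseteq[r]\), the average \(f_I=|I|^{-1}\sum_{i\in I}f_i\)
lies in \(\D_K\). The polarization identity
\[
 r!\,B_W(f_1,\ldots,f_r)=\sum_{\varnothing\ne I\subseteq[r]}
 (-1)^{r-|I|}|I|^r\bigl(t(H,W;f_I)-1\bigr)
\]
gives the claim in this case. Now let \(\norm f{(K)}\le1\), and let
\(f_\pm\) be the positive and negative parts of \(f\). The functions
\(g_\pm=1+\frac12(f_\pm-\int f_\pm)\) lie in \(\D_K\), and
\(f=2g_+-2g_-+(\int f)\one\). The general case follows by
multilinearity, at the cost of a factor \(5^r\).
\end{proof}

Following~\cite{Yue}, define the averaged rooted densities
\[
 R=\frac1r\sum_vt_v(H,W),
 \qquad
 M=\frac1{r(r-1)}\sum_{u\ne v}t_{u,v}(H,W).
\]
The kernel \(M\) is symmetric and nonnegative.

\begin{corollary}\label{cor:rooted}
Let \(K\ge2\) and \(\delta=\Def_K(W)\). Then
\[
 \norm{R-1}1\le C\delta
 \qquad\text{and}\qquad
 \cut{M-1}K\le C\delta.
\]
If \(\delta\le1\), then all nonnegative weights satisfy
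\begin{equation}\label{eq:spread}
 t(H,W;f_1,\ldots,f_r)\le C\prod_{i=1}^r\norm{f_i}{(K)}.
\end{equation}
\end{corollary}

\begin{proof}
We have \(\ip f{R-1}=B_W(f,\one,\ldots,\one)\) and
\(\ip f{T_{M-1}g}=B_W(f,g,\one,\ldots,\one)\), so
Lemma~\ref{lem:polarization} gives the first two bounds.
For nonnegative weights, each term in the sum over \(\sigma\) is at
most the whole sum. This gives \eqref{eq:spread}.
\end{proof}

Our estimates hold on every finite probability space. The next
lemma will therefore turn a bound on the mean of \(W-1\) into a
bound on all small sets.

\begin{lemma}[Localization]\label{lem:localization}
\leavevmode
\begin{enumerate}
\item[(a)] Let \(g\in\D_K\) and \(L\ge1\). With respect to the
measure \(g\mu\), the quantities \(\Def_L(W)\) and \(\cut XL\) are
at most the values of \(\Def_{KL}(W)\) and \(\cut X{KL}\),
respectively, with respect to \(\mu\).
\item[(b)] Let \(K\ge2\). If \(|\int W\,d(g\mu)^2-1|\le\theta\) for
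every \(g\in\D_K\), then \(\cut{W-1}K\le C\theta\).
\end{enumerate}
\end{lemma}

\begin{proof}
A weight \(f\) for \(g\mu\) corresponds to the weight \(fg\) for
\(\mu\). This preserves the \(L^1\) norm and multiplies the supremum
norm by at most \(K\), which proves (a). Part (b) is
Lemma~\ref{lem:polarization} with \(K_2\) in place of \(H\).
\end{proof}

\subsection{Removing one edge}

A \emph{graph integral} is an integral of the form
\[
 I=\int\prod_{uv\in E(F)}X_{uv}(x_u,x_v)
 \prod_{v\in V(F)}f_v(x_v)\,d\mu^{V(F)},
\]
where \(F\) is simple and each edge, with a fixed orientation,
carries its own kernel. For \(e\in E(F)\), let \(I_e\) be obtained
by deleting the factor \(X_e\) and taking absolute values of all
other factors.

\begin{lemma}\label{lem:edge}
Suppose that the supremum norms of the factors other than \(X_e\)
have product at most \(\Lambda\), and let \(K\ge1\).
\begin{enumerate}
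\item[(a)] We have \(|I|\le\cut{X_e}K\,(I_e+\Lambda/K)\).
\item[(b)] Suppose that all factors are nonnegative and that
\(\ip f{T_{X_e}g}\ge\theta\ge0\) for all \(f,g\in\D_K\). Then
\(I\ge\theta(I_e-\Lambda/K)\).
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on the variables other than the endpoints \(x,y\) of
\(e\). As \(F\) is simple, the integrand becomes
\(b\,u(x)X_e(x,y)w(y)\), where \(b\) is a number and
\(|b|\norm u\infty\norm w\infty\le\Lambda\). Part (a) follows by
integrating the inequality
\[
 \norm u{(K)}\norm w{(K)}
 \le\norm u1\norm w1+\norm u\infty\norm w\infty/K.
\]
For (b), it suffices to show that
\[
 \ip u{T_{X_e}w}\ge
 \theta\bigl(\norm u1\norm w1-\norm u\infty\norm w\infty/K\bigr).
\]
This is clear unless the expression in parentheses is positive.
In that case \(u/\norm u1\) and \(w/\norm w1\) lie in \(\D_K\), and
the hypothesis applies.
\end{proof}

\subsection{Dense models}

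We now state the two quoted results. Both concern sequences of
symmetric kernels, on finite probability spaces that may vary
along the sequence. The \emph{\(2\)-blow-up} of \(H\) is obtained by
replacing each vertex with two vertices and each edge with
\(K_{2,2}\).

\begin{lemma}[Conlon--Fox--Zhao
{\cite[Lemma~2.15, Theorems~2.16 and~2.17]{CFZ}}]\label{lem:CFZ}
Let \(V_j\ge0\) be symmetric kernels.
\begin{enumerate}
\item[(a)] If \(\max_{A,B}\int_{A\times B}(V_j-1)\to0\), then there
are symmetric kernels \(\widetilde V_j\) with values in \([0,1]\)
such that \(\cut{V_j-\widetilde V_j}1\to0\).
\item[(b)] Suppose that \(V_j\le\nu_j\), where \(\nu_j\) is
symmetric and \(t(F,\nu_j)\to1\) for every subgraph \(F\) of the
\(2\)-blow-up of \(H\). Then (a) applies, and
\[
 \max_{0\le f\le1}|t(H,V_j;f)-t(H,\widetilde V_j;f)|\to0.
\]
\end{enumerate}
\end{lemma}

The results in~\cite{CFZ} are stated for uniform measures and
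without vertex weights. To obtain the form above, approximate the
atoms by rationals and split them into equal parts. Averaging
\(\widetilde V_j\) over these parts and with its transpose does not
increase its cut distance from \(V_j\). Each vertex weight can be
absorbed into one incident edge, in both \(V_j\) and
\(\widetilde V_j\), without affecting the hypotheses of the
counting lemma.

\begin{lemma}[Simonovits--S\'os \cite{SS}; see also \cite{Janson}]
\label{lem:SS}
Fix \(q\in(0,1)\), and let \(V_j\) be symmetric kernels with values
in \([0,1]\). If
\(\max_{0\le f\le1}|t(H,V_j;f)-q^m(\int f)^r|\to0\), then
\(\cut{V_j-q}1\to0\).
\end{lemma}

This follows from the statement for graphs by the following
standard construction, which we use again in
Section~\ref{sec:sharp}. Given a symmetric kernel \(V\) with values
in \([0,1]\), replace each \(x\in\Omega\) by a block of about
\(\mu(x)n\) vertices, and join pairs independently with the
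probabilities given by \(V\). We call the resulting graph \(G\) a
\emph{realization} of \(V\). For fixed \(V\) and \(n\to\infty\), its
adjacency kernel approaches \(V\) in cut norm with high
probability. The dense counting lemma then gives, uniformly in
nonempty \(S\),
\begin{equation}\label{eq:realization}
 N_H(G[S])=t(H,V;f_S)|S|^r+o(n^r),
\end{equation}
where \(f_S\mu\) is the distribution of the block of a random vertex
of \(S\). If the block sizes are exactly \(\mu(x)n\), then
\(f_S\in\D_{n/|S|}\).

\section{The pseudorandom majorant}\label{sec:majorant}

Throughout this section, \(0\le W\le P\), and \(P\) is sufficiently
large in terms of \(H\). In the application, \(P\) will be a
constant multiple of \(1/p\). We prove the following qualitative
form of the main theorem.

\begin{proposition}\label{prop:qualitative}
For every \(\varepsilon>0\) there are \(\delta_*>0\) and \(P_*\),
depending only on \(H\) and \(\varepsilon\), such that
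\[
 P\ge P_*\quad\text{and}\quad\Def_{P^{9m^2}}(W)\le\delta_*
 \qquad\Longrightarrow\qquad
 \Bigl|\int W\,d\mu^2-1\Bigr|\le\varepsilon.
\]
\end{proposition}

\subsection{An entropy inequality}

We first show that well-spread copies of \(H\) cannot be supported
on too few edges. As in~\cite{CFS,He,RS}, the hypothesis is tested
on vertex neighbourhoods.

\begin{lemma}\label{lem:entropy}
Let \(f_1,\ldots,f_r\in\D_K\), and suppose that
\(\Def_{KP^2}(W)\le1\) and \(t(H,W;f_1,\ldots,f_r)\ge1/2\). Then
\[
 \prod_{ij\in E(H)}\Bigl(\ip{f_i}{T_Wf_j}+\frac1P\Bigr)\ge c.
\]
\end{lemma}

\begin{proof}
Put \(t=t(H,W;f_1,\ldots,f_r)\) and \(\mu_i=f_i\mu\). Let
\((x_1,\ldots,x_r)\) be a random tuple with density
\[
 q_r=t^{-1}\prod_{ij\in E(H)}W(x_i,x_j)
\]
with respect to \(\mu_1\times\cdots\times\mu_r\). Let \(q_i\) be the
density of \((x_1,\ldots,x_i)\), with \(q_0=1\).
For \(w\ge0\), write
\([w]_i=\max\{\int w\,d\mu_i,\norm w\infty/P^2\}\).
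Since \(\norm{wf_i}{(KP^2)}\le[w]_i\) and \(t\ge1/2\),
inequality~\eqref{eq:spread} gives a constant \(A=A(H)\) such that
\begin{equation}\label{eq:spreadQ}
 \E\prod_{i=1}^rw_i(x_i)\le A\prod_{i=1}^r[w_i]_i
 \qquad\text{for all }w_1,\ldots,w_r\ge0.
\end{equation}
Note that \([\one]_i=1\).

Let \(D_j=T_Wf_j+1/P\), so that \([W(x,\cdot)]_j\le D_j(x)\) for
every \(x\). Let \(N_i\) be the set of neighbours \(j\) of \(i\) in
\(H\) with \(j<i\), and define
\[
 \psi_i(x_1,\ldots,x_i)=q_{i-1}(x_1,\ldots,x_{i-1})
 \prod_{j\in N_i}\frac{W(x_i,x_j)}{D_j(x_i)}.
\]
Fix a value \(x\) of the last variable, and apply
\eqref{eq:spreadQ} with \(w_j=W(x,\cdot)\) for \(j\in N_i\) and all
other weights equal to one. This shows that the integral of
\(\psi_i\) over its first \(i-1\) variables is at most \(A\).
Consequently \(\E(\psi_i/q_i)\le A\), and Jensen's inequality gives
\(\E\log(\psi_i/q_i)\le\log A\).

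All these ratios are positive on the support of \(q_r\), and their
product telescopes:
\[
 \prod_{i=1}^r\frac{\psi_i}{q_i}
 =t\prod_{i=1}^r\prod_{j\in N_i}D_j(x_i)^{-1}.
\]
Taking logarithms and expectations, and using Jensen's inequality
again, we obtain
\[
 \log t\le r\log A+\sum_{i=1}^r\sum_{j\in N_i}\log\E D_j(x_i).
\]
Finally, \(\norm{D_j}\infty\le2P\), so \eqref{eq:spreadQ} gives
\[
 \E D_j(x_i)\le A[D_j]_i\le2A\bigl(\ip{f_i}{T_Wf_j}+1/P\bigr).
\]
Each edge of \(H\) occurs once in the double sum. As \(t\ge1/2\),
the lemma follows.
\end{proof}

\subsection{A lower bound on every pair}

Lemma~\ref{lem:entropy} bounds a product of densities from below.
To isolate one factor, we need sets on which the others are
bounded above. We find them by repeatedly passing to a sparse
pair, as in the Ramsey arguments of Graham, R\"odl and
Ruci\'nski~\cite{GRR}.

\begin{lemma}\label{lem:family}
Let \(k\ge1\) and \(L=P^{(m+2)k}\). If \(\Def_L(W)\le1/2\), then
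there are \(f_1,\ldots,f_k\in\D_L\) with
\(\ip{f_i}{T_Wf_j}\le4\) for all \(i\ne j\).
\end{lemma}

\begin{proof}
We use induction on \(k\), taking \(f_1=\one\) when \(k=1\).
Let \(k\ge2\) and \(K=P^{m+1}\). Suppose that \(\ip f{T_Wg}\ge2\)
for all \(f,g\in\D_K\). Apply Lemma~\ref{lem:edge}(b) to the edges
of \(H\) in turn, with \(\Lambda=P^m\), using \(\theta=2\) for the
first edge and \(\theta=1\) for the others. This gives
\(t(H,W)\ge2(1-m/P)>3/2\), a contradiction.

Hence there are \(f_1,g\in\D_K\) with \(\ip g{T_Wf_1}<2\).
By Markov's inequality, the set \(E=\{T_Wf_1\le4\}\) satisfies
\(\int_Eg\ge1/2\). Thus \(g'=g\one_E/\int_Eg\) lies in
\(\D_{P^{m+2}}\). By Lemma~\ref{lem:localization}(a), the induction
hypothesis applies to \(g'\mu\). Multiply the resulting \(k-1\)
densities by \(g'\) to obtain \(f_2,\ldots,f_k\in\D_L\). They are
supported on \(E\), so they also satisfy
\(\ip{f_i}{T_Wf_1}\le4\).
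\end{proof}

\begin{lemma}\label{lem:lower}
There are \(\delta_1>0\) and \(c_1\in(0,1]\), depending only on
\(H\), such that, for every \(K\ge1\),
\[
 \Def_{KP^{6m^2}}(W)\le\delta_1
 \quad\Longrightarrow\quad
 \ip f{T_Wg}\ge c_1\quad\text{for all }f,g\in\D_K.
\]
\end{lemma}

\begin{proof}
Put \(\kappa=\ip f{T_Wg}\); we may assume that \(\kappa\le1\).
The set \(E=\{T_Wg\le2\kappa\}\) satisfies \(\int_Ef\ge1/2\), so
\(f'=f\one_E/\int_Ef\) lies in \(\D_{KP}\). Put
\(K'=KP^{(m+2)(r-1)+1}\), and note that
\[
 K'P^2\le KP^{(m+2)r}\le KP^{6m^2}.
\]
Lemma~\ref{lem:family}, applied to \(f'\mu\), gives
\(f_1,\ldots,f_{r-1}\in\D_{K'}\) supported on \(E\), with
\(\ip{f_i}{T_Wf_j}\le4\) for \(i\ne j\). Set \(f_r=g\). Then
\(\ip{f_i}{T_Wf_r}\le2\kappa\) for every \(i<r\).

If \(\delta_1\) is small, Lemma~\ref{lem:polarization} shows that
some assignment of \(f_1,\ldots,f_r\) to the vertices of \(H\) has
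weighted density at least \(1/2\). The vertex receiving \(f_r\) is
not isolated. Lemma~\ref{lem:entropy} for this assignment therefore
gives \(5^{m-1}(2\kappa+1/P)\ge c\). Since \(P\) is large, this
bounds \(\kappa\) below by a positive constant.
\end{proof}

\subsection{Domination and transference}

The lower bound implies that almost every edge lies in at least a
constant fraction of the expected number of copies of \(H\).
Equivalently, \(M\) dominates \(W\) up to a constant.

\begin{lemma}[Majorant]\label{lem:majorant}
There is \(A_1=A_1(H)\ge2\) such that
\(\Def_{P^{9m^2}}(W)\le\delta_1\) implies
\[
 \norm{W-\min\{W,A_1M\}}1\le CP^{-m}.
\]
\end{lemma}

\begin{proof}
Fix \(uv\in E(H)\), and let \(\tau=t_{u,v}(H-uv,W)\). Then
\(M\ge W\tau/r^2\). Consider the set
\(E=\{\tau<c_1^{m-1}/2\}\subseteq\Omega^2\).

The integral \(\int_E\tau\) is a graph integral over \(H\), with
\(\one_E\) on \(uv\) and \(W\) on the other edges.
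Lemma~\ref{lem:lower} applies with \(K=P^{2m+1}\). Removing the
\(m-1\) factors \(W\) by Lemma~\ref{lem:edge}(b), we get
\[
 \tfrac12c_1^{m-1}\mu^2(E)\ge\int_E\tau\,d\mu^2
 \ge c_1^{m-1}\mu^2(E)-mP^m/K.
\]
Hence \(\mu^2(E)\le CP^{-m-1}\). Outside \(E\) we have
\(W\le A_1M\) with \(A_1=2r^2c_1^{1-m}\), and on \(E\) we have
\(W\le P\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:qualitative}]
It suffices to show that \(\int W\to1\) along every sequence with
\(P\to\infty\) and \(\delta:=\Def_K(W)\to0\), where \(K=P^{9m^2}\).

Let \(F\) have at most \(4m\) edges, and let \(e\in E(F)\).
Since \(0\le M\le P^m\), Corollary~\ref{cor:rooted} and
Lemma~\ref{lem:edge}(a), with \(M-1\) on \(e\), give
\[
 |t(F,M)-t(F-e,M)|\le C\delta\bigl(t(F-e,M)+P^{4m^2}/K\bigr).
\]
By induction on the number of edges, \(t(F,M)\to1\). This covers
all subgraphs of the \(2\)-blow-up of \(H\).

Put \(W'=\min\{W,A_1M\}\). Replacing one edge at a time and using
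Lemma~\ref{lem:majorant}, we have, for \(0\le f\le1\),
\[
 |t(H,W;f)-t(H,W';f)|\le mP^{m-1}\norm{W-W'}1\le C/P.
\]
Also, \(|t(H,W;f)-(\int f)^r|\le C\delta\) by
Lemma~\ref{lem:polarization}. Apply Lemma~\ref{lem:CFZ}(b) to
\(V=W'/A_1\) and \(\nu=M\). The resulting kernel \(\widetilde V\)
satisfies
\[
 t(H,\widetilde V;f)=A_1^{-m}\Bigl(\int f\Bigr)^r+o(1)
\]
uniformly for \(0\le f\le1\). Lemma~\ref{lem:SS}, at the fixed
density \(1/A_1\), gives \(\int\widetilde V\to1/A_1\). It follows
that \(\int W'\to1\), and hence that \(\int W\to1\).
\end{proof}

\section{The local estimates}\label{sec:local}

In this section \(0\le W\le P\) with \(P\ge2\), and we write
\[
 U=W-1,\qquad a=T_U\one,\qquad d=\cut U1.
\]
Thus \(|U|\le P\), \(-1\le a\le P\) and \(\norm a1\le d\).

\subsection{Inverting the linear term}

We use the decomposition from~\cite[Section~3.3]{Yue}.
Let \(\mathcal R_xX\), \(\mathcal R_yX\) and \(\mathcal JX\) be the
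kernels obtained by averaging \(X(x,y)\) over \(y\), over \(x\), and
over both variables. These maps are contractions for every norm
\(\cut\cdot K\) and every \(L^q\) norm. Let \(\mathcal F\) be the
list of kernels \(t_{u,v}(F,U)\), where \(u\ne v\) and \(F\) is a
spanning subgraph of \(H\) with at least two edges.
Expanding \(W=1+U\) on every edge gives
\begin{equation}\label{eq:expansion}
 r(r-1)(M-1)=2m\,\mathcal LU+\sum_{X\in\mathcal F}X,
\end{equation}
where
\[
 \mathcal L=\mathrm{Id}+(r-2)(\mathcal R_x+\mathcal R_y)
 +\tfrac12(r-2)(r-3)\mathcal J.
\]
The three terms of \(\mathcal L\) correspond to a single edge
containing both roots, one root, or neither.

The map \(\mathcal L\) multiplies kernels with zero marginals by
\(1\), mean-zero functions of one variable by \(r-1\), and constants
by \(\binom r2\). Hence
\[
 \mathcal L^{-1}=\mathrm{Id}
 -\frac{r-2}{r-1}(\mathcal R_x+\mathcal R_y)
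 +\frac{r-2}r\mathcal J.
\]
Apply \((2m\mathcal L)^{-1}\) to \eqref{eq:expansion} and use
Corollary~\ref{cor:rooted}. We obtain kernels \(Y\) and \(Z\) with
\begin{equation}\label{eq:YZ}
 U=Y+Z,\qquad
 \cut YK\le C\Def_K(W)\quad(K\ge2),\qquad
 \lVert Z\rVert\le C\max_{X\in\mathcal F}\lVert X\rVert.
\end{equation}
The last bound holds for each of the norms just mentioned; in
particular, \(\norm Z\infty\le CP^m\). An empty maximum is zero.

\subsection{A contraction independent of the density}

The point of the next estimate is that the coefficient of
\(\delta\) does not involve \(P\).

\begin{proposition}\label{prop:contraction}
There is \(\varepsilon_0=\varepsilon_0(H)\in(0,1]\) with the
following property. Let \(K\ge P^{2m}\), \(\delta=\Def_K(W)\) and
\(\varepsilon=\cut UK\). If \(\varepsilon\le\varepsilon_0\), then
\[
 d\le C\bigl(\delta+\varepsilon P^{2m}/K\bigr).
\]
\end{proposition}

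\begin{proof}
Put \(\kappa=P^{2m}/K\le1\). In every application of
Lemma~\ref{lem:edge} below we may take \(\Lambda=CP^{2m}\), so that
\(\Lambda/K\le C\kappa\). Since \(|U|\le U+2\), we have
\(\cut{\,|U|\,}K\le3\). Thus a graph integral \(I\) with \(|U|\) on
an edge \(e\) satisfies
\begin{equation}\label{eq:drop}
 |I|\le3(I_e+C\kappa).
\end{equation}

Let \(\mathcal F_1\) consist of those kernels \(t_{u,v}(F,U)\) in
\(\mathcal F\) for which \(F\) has at least two edges other than
\(uv\). Put \(\alpha=\max_{X\in\mathcal F_1}\norm X1\).
Take \(X=t_{u,v}(F,U)\) in \(\mathcal F_1\), and let \(e_1,e_2\) be
two such edges. Then \(\norm X1=\int\operatorname{sgn}(X)X\) is a
graph integral. The factor \(\operatorname{sgn}(X)\) sits on the pair
\(uv\), and is multiplied by \(U\) if \(uv\in E(F)\). Split this
integral by substituting \(U=Y+Z\) on \(e_1\).

In the term containing \(Y\), apply Lemma~\ref{lem:edge}(a) at
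\(e_1\). The remaining integrand is at most a product of factors
\(|U|\), whose integral is at most \(C\) by repeated use of
\eqref{eq:drop}. This term is therefore at most \(C\delta\) in
absolute value.

In the term containing \(Z\), apply Lemma~\ref{lem:edge}(a) at
\(e_2\), gaining a factor \(\varepsilon\). The remaining integrand
is at most \(|Z|\) on \(e_1\) times factors \(|U|\) on other edges.
Removing these by \eqref{eq:drop} bounds its integral by
\(C(\norm Z1+\kappa)\). Hence
\begin{equation}\label{eq:alpha}
 \alpha\le C\delta+C\varepsilon(\norm Z1+\kappa).
\end{equation}

If \(X\in\mathcal F\setminus\mathcal F_1\), then \(F\) consists of
\(uv\) and one other edge. So \(X(x,y)\) is one of
\[
 U(x,y)a(x),\qquad U(x,y)a(y),\qquad U(x,y)\int a\,d\mu.
\]
Regard the second factor as a vertex weight, of \(L^1\) norm at
most \(d\). Lemma~\ref{lem:edge}(a) gives
\(\norm X1\le C(d+\kappa)\) and
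\(\cut X1\le C\varepsilon(d+\kappa)\). By \eqref{eq:YZ},
\begin{align}
 \norm Z1&\le C(\alpha+d+\kappa),\label{eq:Zone}\\
 d\le\cut Y1+\cut Z1
 &\le C\bigl(\delta+\alpha+\varepsilon(d+\kappa)\bigr).
 \label{eq:dbound}
\end{align}
Insert \eqref{eq:Zone} into \eqref{eq:alpha}, and then insert the
result into \eqref{eq:dbound}. Adding the two inequalities gives
\[
 \alpha+d\le C\delta+C\varepsilon(\alpha+d+\kappa).
\]
If \(C\varepsilon_0\le1/2\), the term \(C\varepsilon(\alpha+d)\) can
be moved to the left-hand side.
\end{proof}

\subsection{Very small errors}

The remainder in Proposition~\ref{prop:contraction} matters only
when \(\delta\) is smaller than a power of \(1/P\). In that range we
can afford polynomial losses. The following is a version
of~\cite[Proposition~3.1]{Yue} with a quadratic remainder.

\begin{proposition}\label{prop:quadratic}
If \(\delta=\Def_3(W)\), then \(d\le CP^{3m}(\delta+d^2)\).
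\end{proposition}

\begin{proof}
We start with the degree-variance argument
of~\cite[Section~3.1]{Yue}. Expand \(t_v(H,W)\) as the sum of
\(t_v(F,U)\) over spanning subgraphs \(F\). Those whose edges all
contain \(v\) contribute \((1+a)^{\deg v}\). Every other \(F\) has
an edge avoiding \(v\), and integrating first over the endpoints of
that edge gives \(\norm{t_v(F,U)}\infty\le P^md\). Thus
\[
 r(R-1)=\sum_v\bigl((1+a)^{\deg v}-1\bigr)+Q,
 \qquad \norm Q\infty\le CP^md.
\]
For \(z\ge-1\) and an integer \(k\ge1\), we have
\(z((1+z)^k-1)\ge z^2\). Multiply the displayed identity by \(a\)
and integrate. Corollary~\ref{cor:rooted} yields
\begin{equation}\label{eq:variance}
 \norm a2^2\le CP^m\bigl(\Def_2(W)+d^2\bigr).
\end{equation}

Given \(\norm g\infty\le1\), put \(g'=1+\frac14(g-\int g)\). This is
a density with values in \([1/2,3/2]\). Applying
\eqref{eq:variance} to \(g'\mu\) gives
\(\norm{T_Ug'}2^2\le CP^m(\delta+d^2)\).
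Since \(g\) is a linear combination of \(g'\) and \(\one\) with
bounded coefficients, the norm \(\beta=\norm{T_U}{\infty\to2}\)
satisfies
\begin{equation}\label{eq:beta}
 \beta^2\le CP^m(\delta+d^2).
\end{equation}

Next, consider a graph integral \(I\) with a kernel \(X\) on an edge
\(e_1\) and \(U\) on another edge \(e_2\). If the supremum norms of
the other factors have product at most \(\Lambda\), then
\begin{equation}\label{eq:twoedges}
 |I|\le\Lambda\beta\norm X2.
\end{equation}
To see this, condition on all variables except the endpoints
\(x,y\) of \(e_2\), where \(y\) is not an endpoint of \(e_1\).
Integration over \(y\) produces a function \(T_Uw(x)\), of \(L^2\)
norm at most \(\beta\norm w\infty\). Now apply Cauchy--Schwarz,
first in \(x\) and then in the other variables.

Let \(X=t_{u,v}(F,U)\in\mathcal F\). The integral \(\int X\cdot X\)
is a graph integral with \(X\) or \(XU\) on the pair \(uv\), and
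\(F\) has an edge other than \(uv\). So \eqref{eq:twoedges} gives
\(\norm X2^2\le P^m\beta\norm X2\). By \eqref{eq:YZ},
\(\norm Z2\le CP^m\beta\).

Finally, if \(\norm f\infty,\norm g\infty\le1\), then
\(\ip f{T_Xg}\) is a weighted density of \(F\). Substitute
\(U=Y+Z\) on one edge. The term containing \(Y\) is at most
\(CP^m\delta\) in absolute value. Since \(F\) has a second edge,
\eqref{eq:twoedges} bounds the term containing \(Z\) by
\(CP^{2m}\beta^2\). It follows from \eqref{eq:beta} that
\(\cut X1\le CP^{3m}(\delta+d^2)\) for every \(X\in\mathcal F\).
Another use of \eqref{eq:YZ} completes the proof.
\end{proof}

\section{From local estimates to sparse quasirandomness}
\label{sec:reduction}

We first combine the three propositions into the kernel form of
the main theorem.

\begin{proposition}\label{prop:kernel}
There are \(\delta_2>0\) and \(P_2\ge2\), depending only on \(H\),
such that the following holds. Let \(P\ge P_2\), \(0\le W\le P\) and
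\(K\ge2\). If \(\delta=\Def_{KP^{21m^2}}(W)\le\delta_2\), then
\[
 \cut{W-1}K\le C\delta.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:localization}, it suffices to prove
\(|\int U|\le C\delta\) under the assumption
\(\Def_{P^{21m^2}}(W)\le\delta\le\delta_2\). Put \(L=P^{6m}\), so
that \(L^2P^{9m^2}\le P^{21m^2}\), and let
\[
 \varepsilon_1=\cut UL,\qquad\varepsilon_2=\cut U{L^2}.
\]
We use Lemma~\ref{lem:localization} at each change of measure.

Apply Proposition~\ref{prop:qualitative} to \(g\mu\) for every
\(g\in\D_{L^2}\). By the choice of \(\delta_2\) and \(P_2\), we can
make \(\varepsilon_2\) smaller than any given positive constant
depending on \(H\). In particular,
\(\varepsilon_1\le\varepsilon_2\le\varepsilon_0\).

Next apply Proposition~\ref{prop:contraction}, at scale \(L\), to
\(g\mu\) for every \(g\in\D_L\). This gives a constant \(C_1\) with
\[
 \varepsilon_1\le C_1\bigl(\delta+P^{-4m}\varepsilon_2\bigr)
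 \le C_1\delta+\tfrac12P^{-4m},
\]
where we have arranged that \(C_1\varepsilon_2\le1/2\).

We claim that \(\varepsilon_1\le CP^{4m}\delta\). This is clear if
\(C_1\delta\ge P^{-4m}/2\). Otherwise \(\varepsilon_1\le P^{-4m}\).
For each \(g\in\D_L\), let \(d_g\) be the value of \(\cut U1\) with
respect to \(g\mu\). Then \(d_g\le P^{-4m}\), and
Proposition~\ref{prop:quadratic} gives
\[
 d_g\le CP^{3m}\delta+CP^{-m}d_g.
\]
If \(P_2\) is large, then \(d_g\le P^{4m}\delta\) for every such
\(g\), and the claim follows.

One more application of Proposition~\ref{prop:contraction}, now to
\(\mu\) at scale \(L\), gives
\[
 \Bigl|\int U\,d\mu^2\Bigr|
 \le C\bigl(\delta+P^{-4m}\varepsilon_1\bigr)\le C\delta.
 \qedhere
\]
\end{proof}

We return to graphs, and allow \(H\) to have isolated vertices
again. Give \(V(G)\) the uniform measure, and let \(\one_G\) be the
adjacency kernel. The next lemma passes from subsets to weights.
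Its second part will absorb the error of this passage.

\begin{lemma}\label{lem:conversion}
Suppose that \(G\) satisfies \(\Pstar_{H,p}(\delta,s)\) with
\(\delta\le1/2\), and let \(W=\one_G/p\).
\begin{enumerate}
\item[(a)] If \(2s\le\lambda\le n\), then
\(\Def_{n/\lambda}(W)\le C(\delta+p^{-m}\lambda^{-1})\).
\item[(b)] If \(n\ge4s\), then \(\delta\ge1/(8s)\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let \(f\in\D_{n/\lambda}\). Form a random set \(S\) by
including each vertex \(x\) independently with probability
\(\pi_x=\lambda f(x)/n\). Then \(\sum_x\pi_x=\lambda\), and the sum
of \(\pi_{x_1}\cdots\pi_{x_r}\) over tuples with a repeated entry is
at most \(\binom r2\lambda^{r-1}\). Expanding over tuples gives
\[
 \E N_H(G[S])=p^m\lambda^rt(H,W;f)+O(\lambda^{r-1}),
 \qquad
 \E|S|^r=\lambda^r+O(\lambda^{r-1}).
\]
For every outcome,
\[
 \bigl|N_H(G[S])-p^m|S|^r\bigr|
 \le\delta p^m|S|^r+s^r\one_{\{|S|<s\}}.
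\]
By Chebyshev's inequality, \(\Pr(|S|<s)\le4/\lambda\). Taking
expectations and dividing by \(p^m\lambda^r\) proves (a).

For (b), put \(k=\lceil s\rceil\le2s\). Every \(k\)-set spans a copy
of \(H\), so \(k\ge r\ge2\). Fix a set of \(2k\) vertices and choose
a uniformly random \(k\)-subset of it. A given copy of \(H\) in the
larger set survives with probability
\[
 \prod_{i=0}^{r-1}\frac{k-i}{2k-i}\le2^{-r}\Bigl(1-\frac1{2k}\Bigr).
\]
Using \eqref{eq:hereditary} for both sizes, we get
\(1-\delta\le(1+\delta)(1-1/(2k))\). Hence
\(\delta\ge1/(4k)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(W=\one_G/p\), and set
\begin{equation}\label{eq:parameters}
 P=P_2/p,\qquad\lambda=4p^{-m}s,\qquad s'=\lambda P^{21m^2}.
\end{equation}
We take the constant in the theorem so large that
\(2s'\le Cp^{-J}s\). We may then assume that \(n\ge2s'\), since
otherwise there are no sets \(A,B\) to consider.
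Taking \(\delta_0\le1/2\), Lemma~\ref{lem:conversion} gives
\[
 \Def_{n/\lambda}(W)\le C(\delta+1/s)\le C\delta.
\]
If \(\delta_0\) is small enough, Proposition~\ref{prop:kernel}
applies with \(K=n/s'\), and yields
\begin{equation}\label{eq:final}
 \cut{W-1}{n/s'}\le C\delta.
\end{equation}
If \(|A|\ge s'\), then \(\norm{\one_A}{(n/s')}=|A|/n\).
Testing \eqref{eq:final} against \(\one_A\) and \(\one_B\) proves the
theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prescribed}]
Here constants may also depend on \(F\). We may assume that
\(|S_i|\ge2p^{-\ell}s'\) for all \(i\), so that \eqref{eq:final}
holds. Put \(f_i=n\one_{S_i}/|S_i|\) and
\(g=k^{-1}\sum_if_i\). Then \(g\in\D_{p^\ell n/s'}\), and hence
\(\cut{W-1}{p^{-\ell}}\le C\delta\) with respect to \(g\mu\).
For this measure the weights become \(f_i/g\le k\).
Since \(W\le1/p\), Lemma~\ref{lem:edge}(a) with
\(\Lambda=k^kp^{-\ell}\) gives
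\[
 |t(F',W;\mathbf f)-t(F'-e,W;\mathbf f)|
 \le C\delta\bigl(t(F'-e,W;\mathbf f)+1\bigr)
\]
for every spanning subgraph \(F'\) of \(F\) and every edge \(e\) of
\(F'\). By induction, \(|t(F,W;\mathbf f)-1|\le C\delta\).
This is the required estimate for homomorphisms. The proportion of
tuples in \(S_1\times\cdots\times S_k\) with a repeated entry is at
most \(\binom k2p^\ell/s\), which is at most \(C\delta p^\ell\) by
Lemma~\ref{lem:conversion}(b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
Choose \(s>0\) so that \(2s'=n\) in \eqref{eq:parameters}. Then
\[
 \delta':=\delta p^{-m}(n/s)^r\le Cp^{-m-Jr}\delta.
\]
If \(\delta'>\delta_0\), then \(\Disc_p(G)\le1<\delta'/\delta_0\).
Otherwise, applying \eqref{eq:additive} to a single vertex gives
\(s^{-r}\le\delta'\le1/2\), so \(s\ge1\). The graph satisfies
\(\Pstar_{H,p}(\delta',s)\), and \eqref{eq:final} gives
\(\Disc_p(G)\le p\cut{W-1}1\le C\delta'\).
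\end{proof}

\section{Sharpness and the size of the test sets}\label{sec:sharp}

The error in Theorem~\ref{thm:main} has the right order. For
\(p\le1/2\) and small \(\delta\), a large random graph with edge
probability \((1+\delta/(2m))p\) has the relative error at most
\(\delta\) in its \(H\)-counts on large sets, and a relative error
of order \(\delta\) in its edge density.

The hypothesis can also be met at polynomially small densities.
For fixed \(\delta\), Chernoff's inequality shows that \(G(n,p)\)
satisfies \(\Pstar_{K_2,p}(\delta,O(p^{-1}\log n))\) with high
probability. Corollary~\ref{cor:prescribed} then gives
\(\Pstar_{H,p}(C\delta,O(p^{-23-m}\log n))\).

It remains to examine how small the test sets must be.

\begin{proof}[Proof of Theorem~\ref{thm:scale}(i)]
Let \(W=\one_G/p\). By Lemma~\ref{lem:conversion}(a),
\(\Def_K(W)\to0\) for every fixed \(K\). Forests satisfy Sidorenko's
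inequality \(t(H,W)\ge(\int W)^m\) on every probability
space~\cite{Sidorenko}. Hence \(\ip f{T_Wf}\le1+o(1)\) uniformly for
\(f\in\D_K\). Applying this to \((f+g)/2\) gives
\(\ip f{T_Wg}\le2+o(1)\) for \(f,g\in\D_K\).
Every set is contained in one of measure at least \(1/K\) and at
most \(1/K+1/n\) more than its own. As \(K\) is arbitrary, \(W/2\)
satisfies the hypothesis of Lemma~\ref{lem:CFZ}(a). So there are
symmetric kernels \(0\le\widetilde W\le2\) with
\(\cut{W-\widetilde W}1\to0\).

In particular, \(\norm{T_W\one-T_{\widetilde W}\one}1\to0\), and the
set \(E=\{T_W\one>3\}\) has measure \(o(1)\). Given \(0\le f\le1\),
let \(f'\) be its restriction to the complement of \(E\).
Replace \(W\) by \(\widetilde W\) in \(t(H,W;f')\), one edge at a
time. The endpoints of the edge being replaced lie in different
components of the rest of the forest. Integrating out the other
vertices, starting from the leaves, produces bounded weights at
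these endpoints, because all degrees outside \(E\) are at most
three. Thus each replacement costs \(O(\cut{W-\widetilde W}1)\).
With Lemma~\ref{lem:polarization}, we obtain
\[
 t(H,\widetilde W;f)=t(H,\widetilde W;f')+o(1)
 =t(H,W;f')+o(1)=\Bigl(\int f\Bigr)^r+o(1),
\]
uniformly in \(f\). Lemma~\ref{lem:SS}, applied to
\(\widetilde W/2\), gives \(\cut{\widetilde W-1}1\to0\). Therefore
\(\Disc_p(G)=o(p)\).
\end{proof}

When \(H\) contains a cycle, many small cliques can carry all the
required copies on very few edges.

\begin{proof}[Proof of Theorem~\ref{thm:scale}(ii)]
For an edge set \(E\), let \(\rk(E)\) be the size of a spanning
forest of \(E\). Put \(h=\rk(E(H))\), so that \(1\le h\le m-1\).
Let \(K\to\infty\) through the integers, and set \(L=K^{4r}\) and
\(q=L^{m+1}\). On \(\Omega=[q]^L\) with the uniform measure, define
\[
 V(x,y)=\frac1L\bigl|\{i\in[L]:x(i)=y(i)\}\bigr|.
\]
Then \(\int V=1/q\). For a colouring \(\chi\colon E(H)\to[L]\), let
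\(\mathcal E_\chi\) be the event that \(x_u\) and \(x_v\) agree in
coordinate \(\chi(uv)\) for every \(uv\in E(H)\). Its probability is
\(q^{-h(\chi)}\), where
\(h(\chi)=\sum_i\rk(\chi^{-1}(i))\ge h\). For \(f\in\D_K\),
\begin{equation}\label{eq:colourings}
 t(H,V;f)=L^{-m}\sum_\chi q^{-h(\chi)}\,
 \E\Bigl[\prod_vf(x_v)\Bigm|\mathcal E_\chi\Bigr].
\end{equation}
Call \(\chi\) \emph{tight} if \(h(\chi)=h\). Constant colourings are
tight. Define \(p\) by letting \(p^m\) be \(L^{-m}q^{-h}\) times the
number of tight colourings. Then
\(L^{-m}q^{-h}\le p^m\le q^{-h}\). The other colourings contribute
at most \(K^rq^{-h-1}\le(K^r/L)p^m\) to \eqref{eq:colourings}.

Let \(I\) be the image of \(\chi\), and let \(f_I\) be the
conditional expectation of \(f\) given the coordinates in \(I\).
The other coordinates are independent of \(\mathcal E_\chi\), so we
may replace \(f\) by \(f_I\) in the expectation in
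\eqref{eq:colourings}. Given \(\mathcal E_\chi\), each \(x_v\) is
still uniform. That expectation therefore differs from one by at
most \(rK^{r-1}\norm{f_I-1}2\).

Now let \(\chi\) be a uniformly random tight colouring. By symmetry,
each coordinate lies in \(I\) with probability at most \(m/L\).
Let \(f=\sum_{T\subseteq[L]}f^T\) be the orthogonal decomposition in
which \(f^T\) depends only on the coordinates in \(T\) and has mean
zero in each of them. Then
\[
 \E_\chi\norm{f_I-1}2^2
 =\sum_{T\ne\varnothing}\Pr(T\subseteq I)\norm{f^T}2^2
 \le\frac mL\norm f2^2\le\frac{mK}L.
\]
It follows that \(t(H,V;f)=(1+O(K^{-r}))p^m\), uniformly for
\(f\in\D_K\).

We have \(p\to0\) and \((pq)^m\ge L\to\infty\). In particular,
\(1/K=q^{-c}\le p^c\) for \(c=1/(4r(m+1))\).
By \eqref{eq:realization}, sufficiently large realizations of \(V\)
satisfy \(\Pstar_{H,p}(o(1),p^cn)\). Their edge density is
\((1+o(1))/q=o(p)\).
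\end{proof}

The positive half of the last part adapts the neighbourhood
argument of~\cite[Section~2]{CFS} to relative errors.

\begin{proof}[Proof of Theorem~\ref{thm:scale}(iii)]
Let \(W=\one_G/\rho\), \(\theta=(p/\rho)^m\) and \(k=r-1\).
Apply Lemma~\ref{lem:conversion}(a) with \(\lambda\) a constant
multiple of \(\rho n\), and then Lemma~\ref{lem:polarization}.
Clique counts are already symmetric in the weights, so
\begin{equation}\label{eq:clique}
 \Bigl|\theta^{-1}t(K_r,W;\mathbf f)-\prod_i\int f_i\Bigr|
 \le o(1)\prod_i\norm{f_i}{(1/\rho)}.
\end{equation}
Put \(D=T_W\one\). Fix \(0\le g\le1\), let \(D_g=T_Wg\), and define
the symmetric kernel
\[
 X(x,z)=\theta^{-1}\,t\bigl(K_k,W;\,gW(x,\cdot)W(z,\cdot)\bigr).
\]
For fixed \(z\), apply \eqref{eq:clique} with \(k\) weights equal to
\(gW(z,\cdot)\) and the last equal to the sign of
\(X(\cdot,z)-D_g(z)^k\). This gives
\[
 \int|X(x,z)-D_g(z)^k|\,d\mu(x)\le o(1)(D(z)+1)^k.
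\]
Integrate over \(z\), and use the symmetry of \(X\) together with
\(|u-v|^k\le|u^k-v^k|\) for \(u,v\ge0\). We obtain
\[
 \Bigl\lVert D_g-\int D_g\Bigr\rVert_k^k
 \le\iint|D_g(x)^k-D_g(z)^k|\,d\mu^2
 \le o(1)\bigl(\norm Dk+1\bigr)^k.
\]
Since \(\int D=1\), the case \(g=\one\) gives \(\norm{D-1}k=o(1)\).
Hence \(\int D_g=\int gD=\int g+o(1)\), and
\(\norm{T_Wg-\int g}1=o(1)\) uniformly in \(g\). Thus
\(\Disc_\rho(G)=o(\rho)\).

For the second assertion we use the graphs of Alon~\cite{Alon}.
For infinitely many \(N\) there is a triangle-free regular graph
\(\Gamma\) on \(N\) vertices, of degree \(\eta N\) with
\(\eta=\Theta(N^{-1/3})\), whose nontrivial eigenvalues are
\(O(N^{1/3})\) in absolute value. The kernel
\(A=\one_\Gamma/\eta\) therefore satisfies
\(\norm{T_{A-1}}{2\to2}=O(\eta)\). If \(g\ge0\) and
\(\norm g{(K)}\le1\), where \(\eta K\le1\), then
\(\norm g2^2\le K\), and so
\begin{equation}\label{eq:alon}
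 \ip g{T_Ag}=\Bigl(\int g\Bigr)^2+O(\eta K),
 \qquad
 \int g\,(T_Ag)^2=\Bigl(\int g\Bigr)^3+O(\eta K).
\end{equation}
On the other hand, \(t(K_3,A;g)=0\).

On \(V(\Gamma)\times\{1,2\}\) with the uniform measure, define
\[
 W\bigl((x,i),(y,j)\bigr)=
 \begin{cases}
 A(x,y)+2^{1/3}-1,&i=j,\\
 2^{-1/6},&i\ne j.
 \end{cases}
\]
Let \(f\in\D_K\), and let \(w_1,w_2\) be the masses that \(f\) gives
to the two classes. Expand \(t(K_3,W;f)\), and apply
\eqref{eq:alon} to \(g=f(\cdot,i)/2\). Up to an error
\(O(\eta K)\), triples inside class \(i\) contribute
\(((2^{1/3})^3-1)w_i^3=w_i^3\). Triples meeting both classes
contribute
\[
 2^{1/3}\cdot(2^{-1/6})^2\cdot3w_1w_2(w_1+w_2)=3w_1w_2(w_1+w_2).
\]
Since \(w_1+w_2=1\), we have \(\Def_K(W)=O(\eta K)\).

Put \(p=\eta/2\), and take sufficiently large realizations of
\(pW\). Their density is \(\rho=\Theta(\eta)\). By
\eqref{eq:realization}, they satisfy \(\Pstar_{K_3,p}(o(1),s)\)
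whenever \(s/(\rho n)\to\infty\). The densities within and between
the two classes have ratio tending to \(\sqrt2\), so
\(\Disc_\rho(G)=\Omega(\rho)\).
\end{proof}

Theorem~\ref{thm:scale}(ii) shows that the exponent \(J\) in
Theorem~\ref{thm:main} must be bounded away from zero whenever
\(H\) contains a cycle, and part (iii) shows that \(J\ge1\) for the
triangle. We have not tried to optimize the value \(22m^2\), and we
do not know whether it can be replaced by an absolute constant.
We also leave open whether the first assertion of
Theorem~\ref{thm:scale}(iii) holds for every graph \(H\).

\end{document}
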